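\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\opp}{\mathrm{opp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

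\title[Ribet bimodules of arbitrary degree]{Ribet bimodules of arbitrary degree, root systems, and superspecial abelian varieties with PEL structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Completing a result of Ribet, Xue and Yang showed that there are exactly four indecomposable bilattices over two copies of the maximal order in a local quaternion division algebra. We treat two hereditary orders in simple algebras of arbitrary degree, one of the algebras being central. Let $m$ and $n$ be the ramification indices of the orders. There are finitely many indecomposable bilattices if and only if $(m-2)(n-2)<4$, and they are then classified by a root system of type $A$, $D_4$, $E_6$ or $E_8$. When $(m-2)(n-2)=4$ they are classified by coherent sheaves on a weighted projective line, and in all other cases the problem is wild. This gives the classification of minimal $p$-divisible groups with a hereditary order of endomorphisms whenever it is not wild. Superspecial abelian varieties always fall under type $A$. We use this to decide when they are principally polarizable, for every PEL type and with no restriction on $p$ or on ramification.
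\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, put $k=\overline{\F}_p$, and choose a supersingular elliptic curve $E$ over $k$. Write $\cR=\End(E)$ and $D=\cR\otimes\Q$. A superspecial abelian variety $X$ is determined by the right $\cR$-lattice $\Hom(E,X)$, and its polarizations are the positive definite hermitian forms on this lattice \cite{IKO}. An action of an order $\cO$ on $X$ turns the lattice into an $(\cO,\cR)$-bimodule. Ribet \cite{Ribet} used such bimodules to compare the bad fibers of Shimura curves and of modular curves in two different characteristics. His local classification required an admissibility hypothesis. It was removed in rank two by Terakado, Xue and Yu \cite{TXY}, and in general by Xue and Yang. As in their paper, a \emph{bilattice} is a bimodule that is a lattice over the base ring.

\begin{thm}[{\cite[Theorem 1.2]{XY}}]\label{thm:XY}
Let $\Lambda$ be the maximal order in the quaternion division algebra over $\Q_p$. Up to isomorphism, there are four indecomposable $(\Lambda,\Lambda)$-bilattices.
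\end{thm}

On a general PEL Shimura variety, the algebra $\cO\otimes\Q$ has arbitrary degree and its center may be ramified at $p$. Moreover, $E[p^\infty]$ is only one of the simple minimal $p$-divisible groups of Oort \cite{Oort}. The endomorphism ring of such a group of height $h$ is the maximal order in a central division $\Q_p$-algebra of degree $h$. One is thus led to bilattices over two hereditary orders of arbitrary degree, one of which is central. Janusz \cite{Janusz} and Hijikata and Nishida \cite{HN} determined when a tensor product of orders is again hereditary. Our main theorem determines its representation type, and classifies its lattices whenever the type is not wild.

Let $F$ be a nonarchimedean local field of residue characteristic $p$ with uniformizer $\pi$. Let $\Lambda_1$ and $\Lambda_2$ be hereditary $O_F$-orders in simple $F$-algebras $B_1$ and $B_2$. Assume that $B_2$ is central. The center $K$ of $B_1$ may be any finite separable extension of $F$, say with ramification index $e$ and residue degree $f$. The \emph{ramification indices} $m,n$ of the two orders are defined by
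\[
\pi\Lambda_1=\Rad(\Lambda_1)^m,\qquad \pi\Lambda_2=\Rad(\Lambda_2)^n.
\]
For a maximal order in a central division algebra, this index is the degree of the algebra. Let $R$ be the ring of integers of the maximal unramified extension $F^\ur$. A \emph{geometric bilattice} is a lattice over the $R$-order $\Lambda_1\otimes\Lambda_2^\opp\otimes R$.

When $(m-2)(n-2)\le4$ we define a set $\Phi_{m,n}$. It is empty if $m=1$ or $n=1$. In the following cases it is the set of roots of the indicated root system:
\[
\begin{array}{c|cccc}
\{m,n\}&\{2,r\}&\{3,3\}&\{3,4\}&\{3,5\}\\ \hline
\Phi_{m,n}&A_{r-1}&D_4&E_6&E_8
\end{array}
\]
In the remaining cases $\{4,4\}$ and $\{3,6\}$, it consists of the pairs $(\mathcal F,\pm)$, where $\mathcal F$ is an isomorphism class of indecomposable coherent sheaves on the weighted projective line $\mathbb X(2,m,n)$ over $k$.

\begin{thm}\label{thm:main}
The indecomposable $(\Lambda_1,\Lambda_2)$-bilattices correspond bijectively to the Galois orbits of indecomposable geometric bilattices. The latter fall into $f$ conjugate blocks, each containing $mn/e$ projective ones.
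\begin{enumerate}
\item If $(m-2)(n-2)\le4$, the non-projective indecomposables in each block correspond bijectively to the orbits of a free action of $\Z/e\Z$ on $\Phi_{m,n}$.
\item If $(m-2)(n-2)>4$, the problem is wild: the indecomposable modules over a wild $k$-algebra map to the indecomposables of each block, with fibers of size at most $e$.
\item In every case, a bilattice $L$ is determined by $L/\pi L$.
\end{enumerate}
In particular, $\Lambda_1\otimes\Lambda_2^\opp$ has finite representation type if and only if $(m-2)(n-2)<4$.
\end{thm}

In Theorem~\ref{thm:XY}, the two admissible bimodules of Ribet are the two roots of $A_1$, and the two further bimodules are the projective ones. The analogous count in higher degree is as follows.

\begin{cor}\label{cor:count}
Let $\Lambda_1,\Lambda_2$ be the maximal orders in central division $F$-algebras of degrees $m\ge n\ge2$. The number of indecomposable bilattices is infinite, except in the following cases:
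\[
\begin{array}{l|c}
n=2,\ m\text{ odd}&(m+1)/2\\
n=2,\ m\equiv0\bmod4&m+1\\
n=2,\ m\equiv2\bmod4&m+2\\
m=n=3,\ B_1\simeq B_2&15\\
m=n=3,\ B_1\not\simeq B_2&11\\
(m,n)=(4,3)&7\\
(m,n)=(5,3)&17
\end{array}
\]
\end{cor}

\begin{cor}\label{cor:minimal}
Let $\Lambda$ be a hereditary order of ramification index $m$ in a simple $\Q_p$-algebra, and fix a slope with denominator $h$. There are finitely many indecomposable objects among the minimal $p$-divisible groups over $k$ of that slope with $\Lambda$-action if and only if $(m-2)(h-2)<4$. For example, there are exactly $17$ for the slope $1/5$ and $\Lambda=\Z_p[\sqrt[3]{p}]$.
\end{cor}

The superspecial case is $h=2$, so it always has finite type. We apply this to polarizations. Let $B$ be a simple $\Q$-algebra with a positive involution $*$, and let $\cO\subset B$ be a hereditary order stable under $*$. As usual, $(B,*)$ has PEL type C, D or A according as $*$ is orthogonal, symplectic or of the second kind. Let $X$ be a superspecial abelian variety of dimension at least two with an action $\iota$ of $\cO$. We let $\alpha\in\cO$ act on $X^\vee$ by $\iota(\alpha^*)^\vee$.

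Xue and Yang ask when $(X,\iota)$ admits an $\cO$-linear principal polarization \cite[Question 1.3]{XY}. They consider maximal orders in totally indefinite quaternion algebras, and assume that the places of the center above $p$ are unramified of odd degree. Their answer is complete when the center has narrow class number one and $\dim X$ is not minimal. Here is the answer for all data of type C. For an $\cO\otimes k$-module $U$, let $\Omega U$ be the kernel of its projective cover, and let $U^*$ be its linear dual, with $\cO$ acting through $*$.

\begin{thm}\label{thm:pol}
Suppose that $(B,*)$ has type C. Then $(X,\iota)$ is principally polarizable if and only if the following conditions hold.
\begin{enumerate}
\item The $\cO\otimes k$-modules $\Lie X$ and $\Lie X^\vee$ are isomorphic, and every indecomposable summand $U$ of $\Lie X$ with $\Omega U\simeq U^*$ has even multiplicity.
\item For each $\ell\ne p$, the $\cO\otimes\Z_\ell$-modules $T_\ell X$ and $T_\ell X^\vee$ are isomorphic, and every self-dual indecomposable summand of $T_\ell X\otimes\Z_\ell^\ur$ has even multiplicity.
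\item The Pfaffian ideal $\mathfrak n$ defined in Section~\ref{sec:global} is trivial in the narrow class group of the center of $B$.
\end{enumerate}
\end{thm}

The criteria for types A and D are given in Theorems~\ref{thm:local} and~\ref{thm:global}.

The proof of Theorem~\ref{thm:main} has two steps. A truncation to flags shows that the classification does not depend on the local field, so that we may work over the plane curve singularity $x^m=y^n$. We then show that outside the wild range every lattice comes from a graded module over this singularity. The structure of the graded modules is known from the work of Futaki and Ueda \cite{FU}, Kussin, Lenzing and Meltzer \cite{KLM}, and Herschend, Iyama, Minamoto and Oppermann \cite{HIMO}. We quote it as Theorem~\ref{thm:graded}. The same numerical boundary is known for invariant subspaces of nilpotent operators \cite{RS} and for Grassmannian cluster categories \cite{JKS}. Our second step follows the ideas on root categories and orbit categories in \cite{Happel,PX,Keller}, together with a standard covering argument. We give no classification in the wild range, and we do not treat the case where both centers are ramified over $F$.

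Section~\ref{sec:local} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:count}. Section~\ref{sec:av} translates them into statements on $p$-divisible groups and abelian varieties. Perfect hermitian forms are studied locally in Section~\ref{sec:herm} and globally in Section~\ref{sec:global}.

\section{Classification of local Ribet bilattices of arbitrary degree}\label{sec:local}

We keep the notation of Theorem~\ref{thm:main} and put $s=m/e$. The base rings of all orders in this section are henselian, so their lattices satisfy the Krull--Schmidt theorem.

\subsection{Unramified base change}

\begin{lemma}\label{lem:descent}
Let $\Lambda$ be an $O_F$-order. If $L$ is an indecomposable $\Lambda$-lattice, then $L\otimes R$ is a direct sum of pairwise non-isomorphic indecomposables, which form one Galois orbit. Every Galois orbit arises in this way from a unique $L$.
\end{lemma}

\begin{proof}
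By Wedderburn's theorem, $\kappa=\End(L)/\Rad\End(L)$ is a finite field. Hence the semisimple quotient of $\End(L\otimes R)$ is $\kappa\otimes k$. This is a product of copies of $k$, permuted transitively by the Galois group, which proves the first assertion.

An indecomposable lattice over $\Lambda\otimes R$ is defined over a finite unramified extension $O'$ of $O_F$. It is a summand of the base change of its restriction to $O_F$, so every orbit arises. Finally, if $L\otimes O'$ and $L'\otimes O'$ have a common summand, then restriction of scalars shows that a power of $L$ and a power of $L'$ have one. Thus $L\simeq L'$.
\end{proof}

Unramified base change preserves hereditary orders and commutes with the formation of their radicals \cite{Janusz}. Both $B_1$ and $B_2$ split over $F^\ur$. We may therefore apply the structure theorem for hereditary orders \cite[Theorem 39.14]{Reiner}. Up to $R$-linear Morita equivalence, a module over $\Lambda_2^\opp\otimes R$ is a $\Z/n\Z$-graded module over $R[y]/(y^n-\pi)$, where $\deg y=1$. The order $\Lambda_1\otimes R$ is a product of $f$ conjugate factors, which give the blocks. A module over one factor is a $\Z/s\Z$-graded module over the discrete valuation ring
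\[
V=O_{K^\ur}[x]/(x^s-\varpi),\qquad \deg x=1,
\]
where $\varpi$ is a uniformizer of $K$. Note that
\begin{equation}\label{eq:Vbar}
\overline V:=V/\pi V=k[x]/(x^m).
\end{equation}
Thus each block is equivalent to the category $\cC(V)$ of modules over $V[y]/(y^n-\pi)$ that are finite free over $R$ and graded by $\Z/s\Z\times\Z/n\Z$. Its indecomposable projectives are the $sn$ degree shifts of the ring itself.

The same definition makes sense with $(R,\pi,V)$ replaced by $(k[[t]],t,k[[x]])$, where $t=x^m$. We denote the resulting category by $\cC_s$.

\subsection{Truncation to flags}

Given $L\in\cC(V)$, let $L^{(j)}$ be its part of degree $j$ for the second grading, and put $L_j=y^jL^{(-j)}$. This identifies $\cC(V)$ with the category of chains of graded $V$-lattices
\begin{equation}\label{eq:chain}
L_0\supseteq L_1\supseteq\dots\supseteq L_n=\pi L_0.
\end{equation}
Every graded $V$-lattice has a homogeneous basis, by Nakayama's lemma. A \emph{flag} will mean a chain $P_0\supseteq\dots\supseteq P_n=0$ of finitely generated graded $\overline V$-modules in which $P_0$ is graded free. The flag of $L$ is given by $P_j=L_j/\pi L_0$.

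\begin{prop}\label{prop:flag}
Taking the flag gives a bijection on isomorphism classes, compatible with direct sums. The flag of any degree shift of $L$ is determined by the flag of $L$, by a rule that depends only on $\overline V$.
\end{prop}

\begin{proof}
Given a flag, lift $P_0$ to a graded free $V$-module and take the preimages of the $P_j$. This proves surjectivity. A morphism of flags lifts to a map $L_0\to L_0'$ because $L_0$ is free. The lift respects the chains because every $L_j'$ contains $\pi L_0'$. By Nakayama's lemma, a lift of an isomorphism is an isomorphism. This proves injectivity.

The last assertion is clear for the first grading. A shift of the second grading replaces \eqref{eq:chain} by $L_1\supseteq\dots\supseteq L_n\supseteq\pi L_1$. Its flag consists of the preimages of $P_1,\dots,P_n$ under the surjection $Q=L_1/\pi L_1\to P_1$, followed by $0$. In the Grothendieck group of graded modules of finite length we have
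\[
[L_1/xL_1]=[L_0/xL_0]+[xL_0/xL_1]-[L_0/L_1].
\]
Here $L_0/xL_0=P_0/xP_0$, and $xL_0/xL_1$ is the shift by one degree of $L_0/L_1=P_0/P_1$. Hence the graded free module $Q$ is determined by the original flag. By the uniqueness of projective covers, any two surjections $Q\to P_1$ differ by an automorphism of $Q$.
\end{proof}

The proposition and \eqref{eq:Vbar} apply equally to $\cC_s$. In both categories, the projectives correspond to the flags in which every $P_j$ is a direct summand of $P_0$. We obtain the following.

\begin{cor}\label{cor:transfer}
There is a bijection between the isomorphism classes in $\cC(V)$ and those in $\cC_s$. It respects direct sums, projectives, degree shifts, and the composition factors of $L/yL$. If $f=1$, it also respects the Frobenius twist of coefficients that fixes $x$ and $y$.
\end{cor}

The case needed for superspecial abelian varieties can be read off directly.

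\begin{cor}\label{cor:rankone}
Suppose that $n\le2$. If $N\in\cC(V)$ is indecomposable, then $N_0$ has rank one over $V$, and $\End(N)=O_{K^\ur}$. For $n=2$, the indecomposables are the chains
\[
V(a)\supseteq x^bV(a)\supseteq\pi V(a),\qquad a\in\Z/s\Z,\quad 0\le b\le m,
\]
and any object $L$ is determined by the two modules $L_0/L_1$ and $L_1/L_2$.
\end{cor}

\begin{proof}
The case $n=1$ is clear. For $n=2$, write $P_0/P_1$ as a direct sum of cyclic graded modules. The surjection $P_0\to P_0/P_1$ is the sum of their projective covers and a zero map on a free module. This gives the list. The summands with $b>0$ correspond to the indecomposable summands of $L_0/L_1$. Those with $b=0$ correspond to the free summands of $L_1/L_2$.
\end{proof}

\subsection{Graded modules over $x^m=y^n$}

Put $S=k[x,y]/(x^m-y^n)$ and $t=x^m$. This ring is graded by the abelian group
\[
\LL=\langle\vec x,\vec y\mid m\vec x=n\vec y\rangle,
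\]
and we write $\vec c=m\vec x$. The homomorphism $\LL\to\Q$ with $\vec c\mapsto1$ has as kernel the torsion subgroup, which is cyclic of order $\gcd(m,n)$. Let $\cG$ be the Krull--Schmidt category of finitely generated $\LL$-graded $S$-modules without $t$-torsion. The degrees in such a module are bounded below. Therefore
\begin{equation}\label{eq:free}
0\ne M\simeq M(\vec z)\quad\Longrightarrow\quad \vec z\text{ is torsion}.
\end{equation}

Since $S$ is Gorenstein, the stable categories $\underline\cG$ and $\underline\cC_s$ are triangulated. Moreover, $\underline\cG$ is the graded singularity category of $S$, so every finitely generated graded module defines an object of it \cite{Buchweitz}. As $S$ is a hypersurface, the double suspension $[2]$ is isomorphic to the shift $(\vec c)$. Let $\mathsf A_{m,n}$ be the tensor product over $k$ of the path algebras of the linearly oriented quivers $A_{m-1}$ and $A_{n-1}$. We use the following known results.

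\begin{thm}\label{thm:graded}\leavevmode
\begin{enumerate}
\item \textup{(\cite{FU}; \cite{HIMO} for arbitrary fields)} The modules $S/(x^i,y^j)$ with $0<i<m$ and $0<j<n$ form a tilting object of $\underline\cG$. It gives a triangle equivalence $\underline\cG\simeq D^b(\mathsf A_{m,n})$.
\item \textup{(\cite[Theorem B and \S5]{KLM})} Let $m,n\ge2$ and $(m-2)(n-2)\le4$. Then $D^b(\mathsf A_{m,n})\simeq D^b(\cH)$ for a hereditary abelian category $\cH$. If the inequality is strict, $\cH$ is the category of representations of a Dynkin quiver with root system $\Phi_{m,n}$. Otherwise it is the category of coherent sheaves on $\mathbb X(2,m,n)$.
\item \textup{(\cite{Les})} If $(m-2)(n-2)>4$, then $\mathsf A_{m,n}$ is wild.
\end{enumerate}
\end{thm}

If $m=1$ or $n=1$, then $\underline\cG=0$ and we take $\cH=0$. Every indecomposable of $D^b(\cH)$ is a suspension of an indecomposable of $\cH$. Together with Gabriel's theorem, this gives a bijection
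\begin{equation}\label{eq:roots}
\{\text{non-projective indecomposables of }\cG\}/\Z\vec c\ \longleftrightarrow\ \Phi_{m,n}
\end{equation}
whenever $(m-2)(n-2)\le4$. In the Dynkin cases it sends $M$ to its class in $K_0(\underline\cG)$.

Put $\vec h=s\vec x$. Then $e\vec h=\vec c$ and $\LL/\Z\vec h=\Z/s\Z\times\Z/n\Z$. Completing at $t$ and coarsening the grading defines an exact functor
\[
\Psi_s:\cG\longrightarrow\cC_s.
\]
It preserves projectives, so it induces a triangle functor on the stable categories.

\begin{lemma}\label{lem:inj}
For all $M,N\in\cG$ we have
\begin{equation}\label{eq:hom}
\sHom(\Psi_sM,\Psi_sN)=\bigoplus_{i\in\Z}\sHom(M,N(i\vec h)).
\end{equation}
If $M$ and $N$ are indecomposable, then $\Psi_sM$ is indecomposable, and $\Psi_sM\simeq\Psi_sN$ if and only if $M\simeq N(i\vec h)$ for some $i$.
\end{lemma}

\begin{proof}
By flat base change, $\Hom(\Psi_sM,\Psi_sN)$ is the $t$-adic completion of the finite $k[t]$-module $\bigoplus_i\Hom(M,N(i\vec h))$. The same holds for stable homomorphisms. Every nonzero homogeneous element of $S[1/t]$ is a unit, so $N[1/t]$ is graded free. Hence the right side of \eqref{eq:hom} is killed by a power of $t$, and is already complete.

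Now let $M$ be indecomposable, and put $T=\bigoplus_i\Hom(M,M(i\vec h))$. Then $T/tT$ is a finite-dimensional $\Z$-graded algebra whose part of degree zero is local. Such an algebra is local \cite{GG}. So the completion $\End(\Psi_sM)$ of $T$ is local.

Finally, let $u=\sum u_i$ be an isomorphism $\Psi_sM\to\Psi_sN$ with inverse $\sum v_i$. In degree zero we get a finite sum $\sum v_{-i}u_i=1$ in the local ring $\End(M)$. Thus some $u_i$ is a split monomorphism, and hence an isomorphism. The converse is clear.
\end{proof}

\begin{prop}\label{prop:dense}
If $(m-2)(n-2)\le4$, then $\Psi_s$ is essentially surjective.
\end{prop}

\begin{proof}
In the first two steps we take $s=m$ and write $\Psi=\Psi_m$. Let $\mathcal I\subseteq\underline\cC_m$ be the full subcategory of objects isomorphic to some $\Psi M$. It is closed under $[\pm1]$. By Lemma~\ref{lem:inj}, it is also closed under direct summands.

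\emph{Step 1.} We show that $\mathcal I$ is closed under cones. Let $u:\Psi M\to\Psi N$ be a morphism, and suppose first that $M$ is indecomposable. After a suspension we may assume that $M\in\cH$. Since $\Psi\circ[2]\simeq\Psi$, we may also assume that $N=N'\oplus N''[1]$ with $N',N''\in\cH$. As $\cH$ is hereditary, $\sHom(M,N[2i])=0$ for $i\ne0$. By \eqref{eq:hom}, the morphism $u$ comes from $\underline\cG$, and so does its cone.

If $M=M'\oplus M''$, the octahedral axiom identifies the cone of $u$ with the cone of a morphism from $\Psi M''$ to the cone of $u|_{\Psi M'}$. The claim follows by induction on the number of summands of $M$.

\emph{Step 2.} We show that $\mathcal I=\underline\cC_m$. Let $L\in\cC_m$, and choose a surjection $\rho:P\to L$ with $P$ projective. For the grading by $\LL/\Z\vec c$, every nonzero homogeneous element of $\widehat S[1/t]$ is again a unit. Hence multiplication by some power $t^a$ on $L$ factors through $\rho$. It follows that $L$ is a direct summand of $\rho^{-1}(t^aL)$, which is a syzygy of the finite length module $L/t^aL$.

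By the horseshoe lemma, this syzygy is, up to projective summands, an iterated extension of syzygies of simple modules. These are the shifts of the ideal $(x,y)\widehat S$, and they lie in $\mathcal I$. Thus $L\in\mathcal I$ by Step 1. The projectives are also in the image of $\Psi$, so $\Psi$ is essentially surjective.

\emph{Step 3.} Now let $s$ be arbitrary. Let $\Theta:\cC_m\to\cC_s$ be the functor that coarsens the grading, so that $\Psi_s=\Theta\Psi_m$. For $L\in\cC_s$, define $\widetilde L\in\cC_m$ by letting its part of degree $\gamma$ be the part of $L$ whose degree is the image of $\gamma$. The functor $L\mapsto\widetilde L$ is both left and right adjoint to $\Theta$.

Suppose that $L$ is indecomposable. Choose an indecomposable summand $N$ of $\widetilde L$, with maps $N\to\widetilde L\to N$ whose composite is the identity. Their adjoints give a composite $\Theta N\to L\to\Theta N$ in
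\[
\End(\Theta N)=\bigoplus_{j\in\Z/e\Z}\Hom(N,N(j\vec h)),
\]
and its component with $j=0$ is the identity. By Step 2 we have $N\simeq\Psi_mM$ with $M$ indecomposable, so this ring is local by Lemma~\ref{lem:inj}. The same lemma and \eqref{eq:free} show that $N\not\simeq N(j\vec h)$ for $j\ne0$ in $\Z/e\Z$. Hence the other components are non-units, and the composite is invertible. Therefore $L\simeq\Theta N\simeq\Psi_sM$.
\end{proof}

\subsection{Classification of bilattices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on Galois orbits, blocks and projectives were proved in \S2.1. By Corollary~\ref{cor:transfer} and Lemma~\ref{lem:inj}, the $\Z\vec h$-orbits of indecomposables of $\cG$ inject into the indecomposables of each block.

In case (1), this injection is bijective by Proposition~\ref{prop:dense}. The group $\Z\vec h/\Z\vec c\simeq\Z/e\Z$ acts on the set \eqref{eq:roots}, and the action is free by \eqref{eq:free}.

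In case (2), regard the indecomposable $\mathsf A_{m,n}$-modules as objects of $\underline\cG$. Two distinct modules are not related by a power of $[2]=(e\vec h)$. So each $\Z\vec h$-orbit contains at most $e$ of them, and Theorem~\ref{thm:graded}(3) applies.

For (3), the flag of $L\otimes R$ is recovered from $L/\pi L$ by taking the images of the powers of $y$. Hence $L/\pi L$ determines $L\otimes R$, and then $L$ by Lemma~\ref{lem:descent}.

The last assertion follows because Galois orbits are finite and $\Phi_{m,n}$ is infinite when $(m-2)(n-2)=4$.
\end{proof}

\begin{remark}
Suppose that $e=1$ and that $\Phi_{m,n}$ is a root system. Then the root attached to a non-projective indecomposable $L$ is determined by the composition factors of $L/yL$. Indeed, let $\eta$ be the action of the shift $(-\vec y)$ on the free abelian group $K_0(\underline\cG)$, so that $(1-\eta)[M]=[M/yM]$. This group is generated by the shifts of $k$, and $S/xS$ has finite projective dimension. Hence $1+\eta+\dots+\eta^{n-1}=0$, so $1-\eta$ is injective.
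\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We first determine the Galois action. For later use we allow $B_1$ to be any division algebra with $f=1$. Let $\sigma$ be the Frobenius automorphism of $R$, and let $O_d\subset R$ be the unramified extension of degree $d$. We may write
\[
\Lambda_1=O_KO_s\langle\Pi_1\rangle,\qquad \Lambda_2=O_n\langle\Pi_2\rangle,
\]
where $\Pi_1^s=\varpi$ and $\Pi_2^n=\pi$, and where conjugation by $\Pi_i$ acts on $O_s$, respectively $O_n$, by a generator $\sigma^{r_i}$. Then $x$ and $y$ act as $\Pi_1$ and $\Pi_2$. The part of degree $(i,j)$ of a geometric bilattice is the part on which $O_s$ acts through $\sigma^{-ir_1}$ and $O_n$ acts through $\sigma^{jr_2}$.

Thus Frobenius acts by the twist of coefficients, followed by the shift by $\pm(r_1^{-1},-r_2^{-1})$. The twist of coefficients fixes the modules $S/(x^i,y^j)$, hence every root, and it fixes every projective. In finite type, the Galois orbits are therefore the orbits of the cyclic group
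\[
C=\langle(r_1^{-1},-r_2^{-1})\rangle\subseteq\Z/s\Z\times\Z/n\Z.
\]
By Lemma~\ref{lem:inj} and \eqref{eq:free}, an element of $C$ with a fixed point lifts to a torsion element of $\LL$.

If $\gcd(m,n)=1$, then $C$ has order $sn$ and acts freely. The number of orbits is
\begin{equation}\label{eq:coprime}
1+\frac{|\Phi_{m,n}|}{mn}.
\end{equation}
This gives $(m+1)/2$, $7$ and $17$. For the remaining cases we have $s=m$.

Let $n=2$ and let $m$ be even. There are $m(m+1)$ geometric indecomposables, and $|C|=m$. The nonzero torsion element $\frac m2\vec x-\vec y$ maps into $C$ exactly when $m/2$ is odd. It changes the parameter $b$ of Corollary~\ref{cor:rankone} to $m-b$, and it fixes the $m$ chains with $b=m/2$. This gives $m+1$ orbits if $4\mid m$, and $m+2$ otherwise.

Let $m=n=3$. There are $24+9=33$ geometric indecomposables, and $|C|=3$. If $B_1\not\simeq B_2$, then $C$ is generated by $\vec x+\vec y$ and acts freely, giving $11$ orbits. If $B_1\simeq B_2$, then $C$ is generated by $\vec x-\vec y$. This shift fixes no projective, and it acts as an automorphism of the root system $D_4$. It moves the ideal $(x,y)$, and it fixes the class of $\Lambda_1$ viewed as a bimodule over itself. An automorphism of $D_4$ of order three fixes either no root or six roots. So there are $6+27/3=15$ orbits.
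\end{proof}

\section{Minimal $p$-divisible groups and superspecial abelian varieties with endomorphisms}\label{sec:av}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
Let $H$ be the simple minimal $p$-divisible group of the given slope. Its endomorphism ring is the maximal order in a central division $\Q_p$-algebra of degree $h$, and the minimal groups of that slope are the powers of $H$ \cite{Oort}. Hence $\Hom(H,-)$ is an equivalence from minimal groups of that slope with $\Lambda$-action to $(\Lambda,\End(H))$-bilattices. Now apply Theorem~\ref{thm:main}. The example is \eqref{eq:coprime} with $(m,n)=(3,5)$.
\end{proof}

A general minimal group is the product of its isoclinic parts, and these are stable under every endomorphism. So nothing is lost by fixing the slope.

From now on $B$, $*$ and $\cO$ are as in the introduction, and $K$ denotes the center of $B$. By the theorem of Deligne, Ogus and Shioda, every superspecial abelian variety is a direct factor of a power of $E$. Hence the functor
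\[
(X,\iota)\longmapsto L=\Hom(E,X)
\]
to $(\cO,\cR)$-bilattices is fully faithful. We have $T_\ell X=L\otimes_\cR T_\ell E$ and $\Lie X=L\otimes_\cR\Lie E$. Section~\ref{sec:local} applies to $L_\ell=L\otimes\Z_\ell$, one factor of $\cO\otimes\Z_\ell$ at a time. Here $n=1$ for $\ell\ne p$, and $n=2$ for $\ell=p$.

\begin{prop}\label{prop:lie}
The bilattice $L_p$ is determined by the $\cO\otimes k$-module $\Lie X$. Up to isomorphism, there are only finitely many indecomposable superspecial abelian varieties with $\cO$-action.
\end{prop}

\begin{proof}
In the chain \eqref{eq:chain} attached to $L\otimes\Z_p^\ur$, one of the two successive quotients is $\Lie X$ and the other is its Frobenius twist. The first assertion follows from Corollary~\ref{cor:rankone} and Lemma~\ref{lem:descent}. Every completion of $\cO\otimes\cR^\opp$ has finite representation type by Theorem~\ref{thm:main}. By the theorem of Jones \cite[Theorem 33.2]{CR}, the order itself then has finite representation type.
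\end{proof}

\section{Self-dual hermitian local bilattices}\label{sec:herm}

We use the conventions of \cite[\S4]{XY}. For a bilattice $L$, put $L^\sharp=\Hom_\cR(L,\cR)$, with
\[
(\alpha\phi\beta)(z)=\bar\beta\,\phi(\alpha^*z),\qquad\alpha\in\cO,\ \beta\in\cR.
\]
A \emph{hermitian form} is a bimodule map $g:L\to L^\sharp$ with $g^\sharp=g$. It is \emph{perfect} if it is an isomorphism. The same definitions apply after any extension of scalars.

Fix a prime $\ell$, possibly $2$ or $p$, and put $R=\Z_\ell^\ur$. We call an indecomposable geometric bilattice $N$ \emph{symplectic} if $N\simeq N^\sharp$ but $N$ has no perfect hermitian form. The next proposition is an instance of reduction modulo the radical in the sense of \cite{QSS}. We include a proof that does not require $2$ to be invertible.

\begin{prop}\label{prop:herm}
An $(\cO_\ell,\cR_\ell)$-bilattice $L$ has a perfect hermitian form if and only if $L\simeq L^\sharp$ and every symplectic summand of $L\otimes R$ has even multiplicity.
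\end{prop}

\begin{proof}
We write $\Rad$ also for the radical of the category of bilattices. Suppose that $g$ is perfect and that $N$ is symplectic. The multiplicity of $N$ is the dimension of the $\overline\F_\ell$-vector space $W=\Hom(N,L\otimes R)/\Rad$. Consider the bilinear form
\[
W\times W\longrightarrow\Hom(N,N^\sharp)/\Rad\simeq\overline\F_\ell,\qquad(a,b)\longmapsto a^\sharp gb.
\]
If $b$ is a split monomorphism, then so is $gb$, and hence $a^\sharp gb$ is an isomorphism for some $a$. So the form is nondegenerate. It is alternating, because $a^\sharp ga$ is a hermitian form on $N$ and therefore is not perfect. Thus $\dim W$ is even.

Conversely, assume the two conditions. Every lattice $N\oplus N^\sharp$ carries a perfect hyperbolic form. So it suffices to find a perfect form on each indecomposable summand $N\simeq N^\sharp$ of odd multiplicity in $L$. If there is none, every hermitian form on $N$ lies in the radical. The module of hermitian forms commutes with base change to $R$, so the same is true of $N\otimes R$.

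Let $N'$ be an indecomposable summand of $N\otimes R$. By Lemma~\ref{lem:descent} it has odd multiplicity in $L\otimes R$, so it is not symplectic. Then either $N'$ or $N'\oplus N'^\sharp$ is a summand of $N\otimes R$ with a perfect hermitian form. Extending this form by zero gives a form outside the radical, a contradiction.
\end{proof}

Let $K_0$ be the fixed field of $*$ in $K$.

\begin{thm}\label{thm:local}
Let $N\simeq N^\sharp$ be an indecomposable geometric bilattice.
\begin{enumerate}
\item In type C, it is symplectic.
\item In type D, it is not symplectic.
\item In type A, it lies over a place at which $K/K_0$ is ramified. There is a nonzero hermitian form $\psi$ on $N\otimes\Q$. Write $\psi(N)=\varpi^aN^\sharp$, where $\varpi$ is a uniformizer of $K$ at this place. Then $N$ is symplectic if and only if $a$ is odd.
\end{enumerate}
Moreover, when $\ell=p$, the map $N\mapsto U=N\otimes_{\cR\otimes R}\Lie E$ is a bijection from the self-dual indecomposables to the indecomposable $\cO\otimes k$-modules with $\Omega U\simeq U^*$.
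\end{thm}

\begin{proof}
By Corollary~\ref{cor:rankone}, $N\otimes\Q$ is the simple module of a split simple factor of $B\otimes D^\opp\otimes\Q_\ell^\ur$. Let $K'$ be the center of this factor. Taking reduced traces identifies hermitian forms with symmetric bilinear forms that induce the tensor product of $*$ and the canonical involution of $D$. This product involution is symplectic in type C and orthogonal in type D. So on the simple module, the forms that induce it are all alternating in type C and all symmetric in type D. This proves (1) and (2).

In type A, self-duality forces $*$ to preserve the factor $K'$ of $K\otimes\Q_\ell^\ur$. This happens only at ramified places. The maps $N\otimes\Q\to N^\sharp\otimes\Q$ form a line over $K'$, on which $\sharp$ is semilinear. By Hilbert's Theorem 90, $\psi$ exists and is unique up to a scalar fixed by $*$. The valuations of these scalars are exactly the even integers, which proves (3).

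Now let $\ell=p$, and let $\Pi$ be a uniformizer of $\cR_p$. Let $M$ be the indecomposable projective left $\cR\otimes R$-module with $M/\Pi M\simeq\Lie E$. The chain of any geometric bilattice $N$ is $N_j=N\otimes_{\cR\otimes R}\Pi^jM$. The module $M$ has rank two over $R$, and its determinant pairing $\delta$ induces the canonical involution. Consider the pairing
\[
N_0^\sharp\times N_0\longrightarrow R,\qquad(\phi\otimes a,\ z\otimes b)\longmapsto\delta(a,\phi(z)b).
\]
It is perfect, and modulo $p$ the submodules $N^\sharp_1$ and $N_1$ are exact annihilators of each other. Both statements are clear when $N$ is free as a right module, and so they hold for its direct summands. Consequently,
\[
N_0^\sharp/N_1^\sharp\simeq(N_1/pN_0)^*.
\]
Suppose that $N$ is indecomposable, and put $U=N_0/N_1$. If $U=0$, the formula shows that $N$ is not self-dual. Otherwise $U$ determines $N$ by Corollary~\ref{cor:rankone}, and $N_1/pN_0=\Omega U$. The last assertion follows.
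\end{proof}

\section{Principally polarized superspecial abelian varieties with PEL structure}\label{sec:global}

Let $L=\Hom(E,X)$. The bilattice of $X^\vee$ is $L^\sharp$, and the $\cO$-linear principal polarizations of $X$ are the perfect positive definite hermitian forms on $L$. See \cite[\S2]{IKO} and \cite[\S5.1]{XY}, where the argument uses nothing about $\cO$ beyond its involution. We pass from local to global forms by strong approximation on a homogeneous space, in the manner of \cite{BR}. The theorems of Kneser and of Hasse, Schilling and Maass used below can be found in \cite{PR}.

The product involution on $B\otimes D^\opp$ is positive. Embedding $L\otimes\Q$ in a free module over this algebra and restricting the trace form gives a positive definite hermitian form on $L\otimes\Q$. Fix one such form. Let $\dagger$ be its adjoint involution on the central simple $K$-algebra $A=\End_{(B,D)}(L\otimes\Q)$. The hermitian forms on $L\otimes\Q$ are then identified with the $K_0$-vector space
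\[
J=\{g\in A\mid g^\dagger=g\}.
\]
In type C the involution $\dagger$ is symplectic, and we let $\nu:J\to K_0$ be the Pfaffian norm, so that $\nu^2=\Nrd$ and $\nu(1)=1$. In types A and D we put $\nu=\Nrd$. Then
\[
\nu(a^\dagger ga)=\chi(a)\nu(g),
\]
where $\chi$ is $\Nrd$, $\Nm_{K/K_0}\circ\Nrd$ or $\Nrd^2$ in types C, A or D respectively. If $g$ is positive definite, then $\nu(g)$ is totally positive.

Assume that $L_v$ has a perfect hermitian form $g_v$ at every finite place $v$ of $K_0$. This is necessary for a principal polarization to exist, and Section~\ref{sec:herm} decides when it holds. Two perfect forms differ by an automorphism of $L_v$, so the valuation of $\nu(g_v)$ depends only on $L_v$. It vanishes for almost all $v$. These valuations define a fractional ideal $\mathfrak n$ of $K_0$, which we call the \emph{Pfaffian ideal} in type C. A change of the fixed form multiplies $\nu$ by a totally positive constant, so the narrow class of $\mathfrak n$ depends only on $(X,\iota)$ and $*$. Finally, put $G=\mathrm{Res}_{K/K_0}\mathrm{SL}_1(A)$.

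\begin{thm}\label{thm:global}
Under the above assumption, $(X,\iota)$ is principally polarizable if and only if the condition for its type holds.
\begin{itemize}
\item[(C)] The ideal $\mathfrak n$ has a totally positive generator.
\item[(A)] The ideal $\mathfrak n$ has a totally positive generator which, at each finite place $v$ ramified in $K$, is the value of $\nu$ on a perfect form on $L_v$.
\item[(D)] There are a positive definite $g_0\in J$ and perfect forms $g_v$ on the $L_v$, almost all equal to $g_0$, such that $\nu(g_v)=\nu(g_0)$ for all $v$, and such that $g_v$ lies outside the $G(K_{0,v})$-orbit of $g_0$ for an even number of $v$.
\end{itemize}
\end{thm}

\begin{proof}
If $g$ is a principal polarization, the conditions hold with the generator $\nu(g)$ and with $g_0=g_v=g$. We prove the converse in three steps.

\emph{Step 1.} We claim that $\Nrd(\Aut(L_w))=O_{K_w}^\times$ for every finite place $w$ of $K$. Let $N$ be an indecomposable summand of $L_w$. Let $d$ be the degree of the residue field of $\End(N)$ over that of $K_w$. By Lemma~\ref{lem:descent} and Corollary~\ref{cor:rankone}, $N$ splits in each block into $d$ geometric summands with simple rational span. So $\End(N)\otimes\Q$ has degree $d$ over $K_w$. By Hensel's lemma, $\End(N)$ contains the integers of the unramified extension of $K_w$ of degree $d$. The norm from this extension is surjective on units, which proves the claim.

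In types A and C, let $c$ be the given generator of $\mathfrak n$. By the claim, $\chi(\Aut(L_v))$ is the full unit group at every $v$ that is not ramified in $K$. Hence we may choose perfect forms $g_v$ with $\nu(g_v)=c$ for all $v$. In type D, put $c=\nu(g_0)$.

\emph{Step 2.} We find a positive definite $g_1\in J$ whose $G(K_{0,v})$-orbit contains $g_v$ for every $v$. The variety $Y=\{g\in J\mid\nu(g)=c\}$ is homogeneous under $G$. Its stabilizers are forms of $\mathrm{Sp}$, $\mathrm{SL}$ and $\mathrm{SO}$ in types C, A and D respectively.

In types A and C the stabilizers are simply connected. By Kneser's vanishing theorem, $G(K_{0,v})$ is then transitive on $Y(K_{0,v})$ for every finite $v$. So any positive definite point of $Y(K_0)$ will do. In type C, the theorem of Hasse, Schilling and Maass gives $a\in A^\times$ with $\Nrd(a)=c$, and we take $g_1=a^\dagger a$. In type A, Landherr's theorem says that the determinant class and the signatures of a hermitian form can be prescribed subject only to the compatibility of signs \cite[Chapter 10, \S6]{Scharlau}. So there is a positive definite $g$ with $\nu(g)\in c\Nm_{K/K_0}(K^\times)$. Since $\Nrd(A^\times)=K^\times$, some $g_1=a^\dagger ga$ lies in $Y(K_0)$.

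In type D, let $H$ be the stabilizer of $g_0$. For finite $v$, the $G(K_v)$-orbits on $Y(K_v)$ are classified by $H^1(K_v,H)$, which has at most two elements. By the exact sequence of \cite[Proposition 2.6]{Kottwitz}, a family of local classes that is trivial at infinity and nontrivial at an even number of finite places comes from a class in $H^1(K,H)$. The algebra $A$ splits at all real places, so $H^1(K,G)=K^\times/\Nrd(A^\times)$ is trivial. Hence this global class comes from a point $g_1\in Y(K)$. At the real places $g_1$ lies in the orbit of $g_0$, so it is positive definite.

\emph{Step 3.} If $J=K_0$, then $g_1=g_v$ is perfect at every place and we are done. Otherwise $A$ is neither a field nor a totally definite quaternion algebra, so $G$ has strong approximation. The form $g_1$ is perfect at almost all places, and there we replace $g_v$ by $g_1$. Then $g_v=a_v^\dagger g_1a_v$ for a finite adelic point $(a_v)$ of $G$. Write $a_v=au_v$ with $a\in G(K_0)$ and $u_v\in\Aut(L_v)$ for all $v$. The positive definite form
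\[
a^\dagger g_1a=(u_v^{-1})^\dagger g_vu_v^{-1}
\]
is perfect at every $v$. It is the required principal polarization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pol}]
By Proposition~\ref{prop:lie}, we have $L_p\simeq L_p^\sharp$ if and only if $\Lie X\simeq\Lie X^\vee$. By Corollary~\ref{cor:rankone}, a self-dual geometric summand of $L_p$ has the same multiplicity as the corresponding summand of $\Lie X$. Proposition~\ref{prop:herm} and Theorem~\ref{thm:local} now show that (1) holds if and only if $L_p$ has a perfect hermitian form.

For $\ell\ne p$, the functor $-\otimes_\cR T_\ell E$ is a Morita equivalence, and it is compatible with duality through the Weil pairing on $E$. So (2) holds if and only if every such $L_\ell$ has a perfect hermitian form. Given (1) and (2), condition (3) is condition (C) of Theorem~\ref{thm:global}.
\end{proof}

\end{document}
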